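# A short proof of the exact expansion of the higher order TMLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Laan, Wang and van der Laan showed that their $k$-th order targeted maximum likelihood estimator (TMLE) has an exact expansion whose remainder is of order $k+1$. We give a one-page proof under the same hypotheses. Restrict the remainder of stage $j-1$ to the segment from the regularizing estimator to the $j$-th update, divide by $t^j$, and differentiate at $t=1$. The result is $-j$ times the remainder of stage $j$. The same identity gives a closed formula for the remainder and a bound with an explicit constant.

## 1. Introduction

**Previous results.** The TMLE of van der Laan and Rubin [5] has a second order remainder. The higher order methods of Robins et al. [4] and of Carone, Díaz and van der Laan [3] reduce it using higher order influence functions, which usually have to be approximated.

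Van der Laan, Wang and van der Laan [1] instead compose $k$ ordinary TMLE updates, regularized by a highly adaptive lasso (HAL) estimator. Their main theorem has two parts:

- The estimator has an exact expansion in the canonical gradients of the successive targets [1, Theorems 1 and 2]. Theorem 3 of [1] is the version for empirical updates.
- Under regularity conditions, the remainder is a generalized difference of order $k+1$ [1, Lemma 10].

The first part rests on Lemmas 2 and 3 and Appendices B and D of [1]. The second rests on a calculus of differences built in Lemmas 5–9, 18 and 19. A 2026 review [2] compares second order estimators, including this one. I know of no proof for general $k$ other than that of [1].

**What is new.** Section 3 proves both parts directly, using no lemma of [1].

The proof in [1] splits each remainder into a leading polynomial part and a higher order part, and proves an Euler-type identity for the leading part. But the score equation controls only the derivative of the sum. The other part must therefore be differentiated, split again and recombined.

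We use instead the identity (7), which holds for the whole remainder before any representation is chosen. One application of the product rule then gives the gain in order. Nothing is split or recombined. The lemma that transfers remainders from the true distribution to the HAL estimator is also unnecessary.

Section 4 covers inexact score equations, and replaces Appendix D of [1] by one telescoping sum. Section 5, which is not needed for the main theorem, gives two further results that avoid generalized differences altogether. One is a closed formula for the remainder. The other derives the regularity of the updates on a finite sample space.

**Credit.** Three ideas come from [1]: telescoping over the successive targets, centering the remainder at the HAL estimator, and reading the score equation as a vanishing directional derivative. Dividing by a power of $t$ is the classical device behind Euler's theorem on homogeneous functions and Hadamard's lemma.

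## 2. Setting and statement

### The estimator

Let $\mathcal M$ be a model, $P_0\in\mathcal M$ the true distribution, $P_n$ the empirical measure and $\Psi:\mathcal M\to\mathbb R$ the target. Write $Pf=\int f\,dP$. Fix $Q\in\mathcal M$. In [1], $Q$ is the HAL estimator $\tilde P_n$, but the theorem uses no property of HAL. The data are held fixed throughout.

Put $\Psi_0=\Psi$. For $j=1,\dots,k$, let $D_j(P)$ be the canonical gradient of $\Psi_{j-1}$ at $P$. Let $T_j$ be the TMLE update targeting $\Psi_{j-1}$, written $\tilde P_n^{(j)}$ in [1]. It satisfies $T_jQ=Q$. Define

$$\Psi_j=\Psi_{j-1}\circ T_j,\qquad R_j(P,P')=\Psi_{j-1}(P)-\Psi_{j-1}(P')+P'D_j(P).$$

The $k$-th order TMLE with initial estimator $P$ is $\Psi_k(P)=\Psi(T_1\cdots T_kP)$. If an update is defined only on part of $\mathcal M$, each statement is read where its terms are defined. Put

$$\begin{aligned}
r_j(P)&=\Psi_j(P)-\Psi(Q),\\
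s_j(P)&=QD_j(T_jP),\\
L_j(P)&=(P_n-P_0)D_j(P)+R_j(P,P_0).
\end{aligned}$$

The updates are designed to solve the score equations

$$s_j\equiv0\qquad(1\le j\le k).\tag{S}$$

### Derivatives along chords

Let $P_t=Q+t(P-Q)$, and write $\dot F(P)=\frac{d}{dt}F(P_t)\big|_{t=1}$. At $t=1$ the path $P_t$ has score $1-dQ/dP$, which is taken to lie in $L^2(P)$, as in [1]. In a convex model, the definition of a gradient therefore gives

$$\dot\Psi_{j-1}(P)=(P-Q)D_j(P)=-QD_j(P).\tag{C}$$

In a non-convex model, [1] assumes that the functions involved extend to $P_t$ for $t$ near $1$, with $\frac{d}{dt}R_j(P,P_t)\big|_{t=1}=0$. By the definition of $R_j$, this assumption is again (C). We adopt the same convention.

### Differences

A *weight* $w$ assigns to each $P$ a measurable function $w(P)$ on some fixed space. A *factor* is a weight of the form $h(P)=H(P)-H(Q)$, that is, one that vanishes at $Q$. A *difference of order $l$* is a function

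$$F(P)=\int w(P)\,h_1(P)\cdots h_l(P)\,d\mu,\tag{1}$$

where $\mu$ does not depend on $P$. A *generalized difference of order $m$* is a finite sum of differences of orders at least $m$. We also call such a sum a *representation of order $m$*.

The same terms apply to a function-valued $F(P)(x)$. Its integrand depends on $(x,y)$, and $\mu$ is replaced by a kernel $\mu_x(dy)$. Inserting such a difference into the integrand of (1) and merging the integrals adds the orders and multiplies the weights.

A representation of order $m$ is *regular* if differentiation under the integral sign and this use of Fubini's theorem are valid, and:

- **(R1)** For each factor $h$ in a term of order exactly $m$, $\dot h-h$ is a generalized difference of order $2$.
- **(R2)** For each other factor $g$, and each weight $g$, $\dot g$ is a generalized difference of order $1$.

These are the definitions and the "weak regularity conditions" that [1] uses at each stage of its induction:

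- Formula (1) is its Definition 1, with the measure $w(P)\,d\mu$ dominated as assumed in its Lemma 5.
- (R1) is the hypothesis of its Lemma 8, where $h-\dot h$ is called $R_{2,P,H}$.
- (R2) is the hypothesis of its Lemmas 9 and 18. There it applies to a weight $w$ after $w-w(Q)$ has been made a factor of a higher order term.

Order alone does not control size, so we add one definition. Fix a norm, for example the supremum norm of densities. A representation is *bounded* if, for some constant $C$, its measures and kernels have total variation at most $C$, its weights satisfy $\|w(P)\|_\infty\le C$, and its factors satisfy $\|h(P)\|_\infty\le C\|P-Q\|$.

### The theorem

**Theorem 1.** *Assume (S).*

**(a) Exact expansion.** *For every initial estimator $P$,*

$$\begin{aligned}
\Psi(T_1\cdots T_kP)-\Psi(P_0)
={}&\sum_{j=1}^k\big\{(P_n-P_0)D_j(T_jP_0)+R_j(T_jP_0,P_0)\big\}\\
&+\sum_{j=1}^k(Q-P_n)D_j(T_jP_0)+r_k(P)-r_k(P_0).
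\end{aligned}\tag{2}$$

*Moreover, $r_k(P)=R_j(T_j\cdots T_kP,Q)$ for each $1\le j\le k$.*

**(b) Order of the remainder.** *Assume also (C). A regular representation of $r_{j-1}$ of order $j$ yields an explicit representation of $r_j$ of order $j+1$. Hence, if $r_1(P)=R_1(T_1P,Q)$ is a generalized difference of order $2$, and the successive representations of $r_1,\dots,r_{k-1}$ are regular, then $r_k$ is a generalized difference of order $k+1$.*

**(c) Size of the remainder.** *Suppose further that the representation of $r_1$ and those supplied by (R1) and (R2) are bounded, and that $\|T_jP-Q\|\le C\|P-Q\|$ for all $j$ and $P$. Then, for some constant $C'$,*

$$|r_k(P)|\le C'\|P-Q\|^{k+1}\qquad\text{whenever }\|P-Q\|\le1.$$

Parts (a) and (b) are the theorem of [1]. Part (c) makes precise the rate claim drawn from it there. If $C'$ is bounded in probability, and $\|P-P_0\|$ and $\|Q-P_0\|$ are $o_p(n^{-1/(2k+2)})$, then $r_k(P)-r_k(P_0)=o_p(n^{-1/2})$.

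## 3. Proof of Theorem 1

**Step 1: the expansion.** Every update fixes $Q$, so $\Psi_j(Q)=\Psi(Q)$. The definition of $R_j$, with second argument $P_0$ or $Q$, thus reads

$$\Psi_{j-1}(P)-\Psi_{j-1}(P_0)=L_j(P)-P_nD_j(P),\tag{3}$$

$$r_{j-1}(P)=R_j(P,Q)-QD_j(P).\tag{4}$$

Evaluate (3) at $T_jP_0$. Its left side becomes $\Psi_j(P_0)-\Psi_{j-1}(P_0)$. Sum over $j$ and add $\Psi_k(P)-\Psi_k(P_0)$ to get

$$\Psi_k(P)-\Psi(P_0)=\sum_{j=1}^k\big\{L_j(T_jP_0)-P_nD_j(T_jP_0)\big\}+r_k(P)-r_k(P_0).\tag{5}$$

Since $QD_j(T_jP_0)=0$, this is (2). Evaluating (4) at $T_j\cdots T_kP$ and using (S) gives the rest of (a).

**Step 2: the remainder is a derivative.** Define

$$A_j(P)=\frac{d}{dt}\,\frac{r_{j-1}(P_t)}{t^{\,j}}\,\bigg|_{t=1}.\tag{6}$$

By (C), $A_j(P)=-QD_j(P)-j\,r_{j-1}(P)$. Replacing $P$ by $T_jP$ gives

$$\boxed{\;r_j(P)=-\frac1j\,A_j(T_jP)-\frac1j\,s_j(P).\;}\tag{7}$$

Under (S), the last term is zero.

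**Step 3: the derivative has one more factor.** Insert a regular representation of $r_{j-1}$ of order $j$ into (6). For a term $F$ of order exactly $j$, give one power of $t$ to each factor:

$$\frac{F(P_t)}{t^{\,j}}=\int w(P_t)\,\frac{h_1(P_t)}{t}\cdots\frac{h_j(P_t)}{t}\,d\mu .$$

By the product rule, its derivative at $t=1$ is

$$\int\dot w\prod_{i=1}^j h_i\,d\mu+\sum_{i=1}^j\int w\,(\dot h_i-h_i)\prod_{i'\ne i}h_{i'}\,d\mu,$$

with all functions evaluated at $P$. The first integral has order $1+j$ by (R2). Each of the others has order $2+(j-1)$ by (R1). A term $F$ of order $l>j$ contributes $\dot F-jF$, which has order $l$ by the product rule and (R2).

Thus $A_j$ is a generalized difference of order $j+1$. Since $T_jQ=Q$, a factor composed with $T_j$ is again a factor. By (7), $r_j$ is a generalized difference of order $j+1$. Taking $j=2,\dots,k$ proves (b).

**Step 4: the bound.** Step 3 only merges integrals, multiplies weights and composes with $T_j$. Under the hypotheses of (c), each operation preserves boundedness. A bounded difference of order $l\ge k+1$ is at most a constant times $\|P-Q\|^l$ in absolute value. This proves (c). $\square$

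## 4. The other forms of the theorem

### Inexact score equations

Identities (3)–(7) do not use (S). In general, therefore, (5) holds with

$$r_k(P)=R_k(T_kP,Q)-s_k(P).$$

Likewise, Step 3 turns a regular representation of $r_{j-1}$ of order $j$ into a representation of $r_j+s_j/j$ of order $j+1$.

The measure $P_n$ cancels within each summand of (5), so it may be replaced by $Q$ in any of them. This gives the displays of [1, Theorem 2], with one correction. The printed formulas omit the term $s_k(P_0)-s_k(P)$, which vanishes under (S) but is needed in general.

For [1, Theorem 1], combine the last summand of (5) with $r_k(P)-r_k(P_0)$. Their sum is $\Psi_{k-1}(T_kP)-\Psi_{k-1}(P_0)$, so (3) gives

$$\Psi_k(P)-\Psi(P_0)=\sum_{j<k}\big\{L_j(T_jP_0)-P_nD_j(T_jP_0)\big\}+L_k(T_kP)-P_nD_k(T_kP).$$

### Empirical updates

Assume (S). Let $U_j$ be updates satisfying $P_nD_j(U_jP')=0$ for every $P'$. Put $V_k=P$ and $V_{j-1}=U_jV_j$, so that $\Psi(V_0)$ is the empirical $k$-th order TMLE. For an update $W$, write

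$$\rho_j(W)=R_j(WV_j,Q)-R_j(WP_0,Q).$$

**Theorem 2** (Theorem 3 of [1]).

$$\begin{aligned}
\Psi(V_0)-\Psi(P_0)={}&\sum_{j=1}^k\Big[L_j(U_jP_0)+\rho_j(U_j)+(Q-P_n)\{D_j(U_jP_0)-D_j(U_jV_j)\}\Big]\\
&-\sum_{j=1}^{k-1}\rho_j(T_j).
\end{aligned}$$

*Proof.* Let $d_j=\Psi_j(V_j)-\Psi_j(P_0)$. By (4) and (S), $\rho_j(T_j)=d_j$.

Both gradients in the $j$-th bracket have $P_n$-mean zero. So by (3), the first term of the bracket is $\Psi_{j-1}(U_jP_0)-\Psi_{j-1}(P_0)$. By (4), the other two sum to $\Psi_{j-1}(U_jV_j)-\Psi_{j-1}(U_jP_0)$. The bracket therefore equals $d_{j-1}$, and the right side is

$$\sum_{j=1}^kd_{j-1}-\sum_{j=1}^{k-1}d_j=d_0.\qquad\square$$

## 5. Two further consequences

### A closed formula for the remainder

If the targets are smooth along chords, Taylor's formula in one variable can replace Step 3 and all the definitions concerning differences.

**Theorem 3.** *Assume (S) and (C). Suppose that, for $1\le j\le k$ and all $P$:*

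- *$\|T_jP-Q\|\le K_j\|P-Q\|$;*
- *the function $t\mapsto\Psi_{j-1}(P_t)$ is defined and $C^{j+1}$ on $[0,1]$, and its $(j+1)$-th derivative is at most $M_j\|P-Q\|^{j+1}$ in absolute value.*

*Then*

$$r_k(P)=-\frac1{k!}\int_0^1t(1-t)^{k-1}\,\frac{d^{k+1}}{dt^{k+1}}\Psi_{k-1}\big(Q+t(T_kP-Q)\big)\,dt,$$

*and*

$$|r_k(P)|\le\frac{M_kK_k^{k+1}}{k\,(k+1)!}\,\|P-Q\|^{k+1}.$$

*Proof.* We use induction on $k$. Let $\phi(t)=r_{k-1}(Q+t(T_kP-Q))$. Then $\phi(t)=O(t^k)$ as $t\downarrow0$. For $k=1$ this holds because $\phi(0)=0$, and for $k>1$ it follows from the bound for $r_{k-1}$.

The derivatives of $\phi$ of order less than $k$ therefore vanish at $0$, and Taylor's formula gives

$$\frac{\phi(t)}{t^k}=\frac1{(k-1)!}\int_0^1(1-z)^{k-1}\phi^{(k)}(zt)\,dz.$$

The derivative of the left side at $t=1$ is $A_k(T_kP)$. Differentiating the right side and applying (7) gives the formula. The bound follows from $\int_0^1t(1-t)^{k-1}dt=1/(k(k+1))$. $\square$

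For example, take $k=1$ and $\Psi(P)=\int p^2$. Writing $p^*$ for the density of $T_1P$, the formula gives $r_1(P)=-\int(p^*-q)^2$, in agreement with [1, Section 10].

### Deriving the regularity of the updates

Like [1], Theorems 1 and 3 assume regularity of objects built from the earlier updates. This needs care. For $j\ge2$ the target $\Psi_{j-1}$ is stationary at $Q$, so the score equation degenerates there and the implicit function theorem does not apply directly. Dividing by $t^j$ also addresses this problem.

Let the sample space be finite, let $\mathcal M$ consist of all positive probability vectors, and let $\Psi$ be $C^\infty$. Write $q$ for the vector of $Q$, and put $G(p)=\operatorname{diag}(p)-pp^\top$. We use the standard fluctuation

$$(1+\epsilon D_j(p))\,p=p+\epsilon\,G(p)\nabla r_{j-1}(p).$$

Directions $u$ and gradients lie in the space of vectors with coordinate sum zero. Call $r_j$ *smooth in the direction* $u_0\ne0$ if

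$$r_j(q+tu)=t^{j+1}a_j(t,u)$$

for small $t>0$ and $u$ near $u_0$, where $a_j$ is $C^\infty$ near $(0,u_0)$. This includes the assertion that $r_j(q+tu)=O(t^{j+1})$. The function $r_0$ is smooth in every direction, with

$$a_0(t,u)=\int_0^1u^\top\nabla\Psi(q+ztu)\,dz.$$

**Proposition 4.** *Let $r_{j-1}$ be smooth in the directions $u_0$ and $u_0+\eta_0g_0$, where $g_0=G(q)\nabla_ua_{j-1}(0,u_0)$. Suppose that $\eta_0$ is a simple zero of $\eta\mapsto a_{j-1}(0,u_0+\eta g_0)$.*

*Then the $j$-th score equation has a solution for each $p=q+tu$ with $t>0$ small and $u$ near $u_0$. The solution can be chosen so that $r_j$ is smooth in the direction $u_0$.*

*Proof.* Write $a=a_{j-1}$, and let $\partial_1a$ be its derivative in the first argument. We have $\nabla r_{j-1}(q+tu)=t^{j-1}\nabla_ua(t,u)$. With $\epsilon=t^{2-j}\eta$, the fluctuated density is therefore $q+tv$, where

$$v=u+\eta\,G(q+tu)\nabla_ua(t,u).$$

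By (C), the score equation at $q+tv$, divided by $-t^j$, is

$$j\,a(t,v)+t\,\partial_1a(t,v)=0.\tag{8}$$

The left side is smooth in $(t,u,\eta)$. At $(0,u_0,\eta_0)$ it vanishes and has nonzero $\eta$-derivative. The implicit function theorem gives a smooth solution $\eta(t,u)$. By local uniqueness, after shrinking the neighborhood, the resulting $\epsilon$ depends only on $p$. The vector $q+tv$ is positive for small $t$. Finally, (8) gives

$$r_j(q+tu)=t^ja(t,v)=-\frac{t^{j+1}}{j}\,\partial_1a(t,v),$$

and $v$ is smooth in $(t,u)$. $\square$

In this setting, then, order $k+1$ follows from smoothness of $\Psi$ and the existence of simple roots at each stage. No regularity of the updates is assumed.

### Scope

As in [1], Theorem 1 assumes that the gradients and updates exist. Its regularization bias term $\sum_j(Q-P_n)D_j(T_jP_0)$ is exact for every $Q$. How small this term is when $Q$ is a HAL estimator is a separate question, discussed in [1, Section 4.5 and Appendix C]. It is not part of the theorems reproved here.
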